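\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{center}
{\bf\Large High energy solutions without symmetry and a critical exponent\\[2mm]
for the planar Schr\"odinger-Poisson system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
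\noindent{\bf Abstract:} We study finite energy solutions of the system
\[
-\Delta u+u+\gamma\phi u=|u|^{p-2}u,\qquad \Delta\phi=2\pi u^2\qquad\text{in }\R^2,
\]
where $\gamma>0$ and $p>2$. For every $p>10/3$ and every $\gamma>0$ we prove that there are solutions without any symmetry. In fact, every finite subgroup of $O(2)$, acting with arbitrary signs, is the exact symmetry group of at least $\exp\big(E^{\frac{p-3}{p-2}-o(1)}\big)$ pairwise noncongruent solutions of energy at most $E$. These solutions are closed chains of spikes, held together by their own attraction, which carry a freely chosen pattern of defects. We also show that the exponent $10/3$ is critical: for $2<p\le 10/3$ the mass of all high energy solutions is uniformly tight up to translations, and this is false for $p>10/3$. For small $\gamma$, all finite symmetry types occur for every $p>2$.
\end{quote}

\section{Introduction}

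This paper deals with standing waves of the Schr\"odinger-Poisson system
\[
i\psi_t-\Delta\psi+\gamma\phi\psi=|\psi|^{p-2}\psi,\qquad \Delta\phi=2\pi|\psi|^2\qquad\text{in }\R^2\times\R,
\]
with $p>2$ and an attractive coupling $\gamma>0$. If $\psi=e^{-it}u(x)$ with $u$ real, and $\phi$ is the logarithmic potential of $u^2$, the system becomes
\begin{equation}\label{eq}
-\Delta u+u+\gamma\big(\log|\cdot|*u^2\big)u=|u|^{p-2}u\qquad\text{in }\R^2 .
\end{equation}
Solutions of \eqref{eq} are understood as critical points of
\[
I(u)=\frac12\int_{\R^2}(|\nabla u|^2+u^2)\,dx+\frac\gamma4\int_{\R^2}\!\int_{\R^2}\log|x-y|\,u^2(x)u^2(y)\,dxdy-\frac1p\int_{\R^2}|u|^p\,dx
\]
in the space $X=\{u\in H^1(\R^2):\int\log(1+|x|)u^2\,dx<\infty\}$.

This setting goes back to Stubbe \cite{St} and to Cingolani and Weth \cite{CW}. Ground states and sequences of high energy solutions were found in \cite{CW} for $p\ge4$, and by Du and Weth \cite{DW} for all $p>2$. Given a closed subgroup $G\subset O(2)$ and a homomorphism $\tau:G\to\{-1,1\}$, Du and Weth obtain a nontrivial solution with
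\begin{equation}\label{inv}
u(Ax)=\tau(A)u(x)\qquad\text{for }A\in G,\ x\in\R^2,
\end{equation}
whenever this condition does not force $u=0$. Later work treats prescribed mass \cite{CJ}, other nonlinearities and symmetry classes \cite{CDZ,CT,LYY,Zh}, and external potentials \cite{BCS,MS}.

These results leave the structure of the solution set largely undetermined. A solution found under the constraint \eqref{inv} may have more symmetry than was imposed, and positive solutions are in fact radial \cite{CW}. To our knowledge, it has not been known whether \eqref{eq} has a single solution without symmetry. Moreover, minimax methods produce sequences of critical values, but they say little about how many solutions lie below a given energy or about the shape of these solutions. The purpose of this paper is to address these questions.

We call $u$ and $\tilde u$ \emph{congruent} if $\tilde u\circ g=\pm u$ for some isometry $g$ of $\R^2$. We say that $u$ has \emph{exact symmetry type} $(G,\tau)$ if \eqref{inv} holds and every isometry $g$ of $\R^2$ with $u\circ g=\pm u$ belongs to $G$. Our first main result is the following.

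\begin{theorem}\label{th1}
Suppose that $p>10/3$ and $\gamma>0$. Let $G\subset O(2)$ be a finite subgroup and let $\tau:G\to\{-1,1\}$ be a homomorphism. Then there is $c>0$ such that, for all sufficiently large $E$, equation \eqref{eq} has at least
\[
\exp\Big(c\,E^{\frac{p-3}{p-2}}(\log E)^{-\frac1{p-2}}\Big)
\]
pairwise noncongruent sign-changing solutions of exact symmetry type $(G,\tau)$ with $cE\le I(u)\le E$.
\end{theorem}

No parameter in the equation is assumed to be small or large. The theorem covers the whole range $p\ge4$ of \cite{CW}.

\begin{example}{\rm
(i) For $G=\{\Id\}$ we obtain solutions without any symmetry. Their number grows faster than every power of the energy.

(ii) If $G$ consists of rotations, the solutions are chiral: no rotation or translation carries them into their mirror images, even up to sign.

(iii) If $G=\{\Id,A\}$ with a reflection $A$ and $\tau(A)=-1$, the solutions are odd with respect to a line and have no other symmetry. For $\gamma=0$ there are no nontrivial solutions that are odd with respect to a line \cite{EL}.}
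\end{example}

The exponents which are usually distinguished for \eqref{eq} are $p=3$ and $p=4$. Our second main result shows that the nature of high energy solutions changes at $p=10/3$.

\begin{theorem}\label{th2}
Let $\gamma>0$.
\begin{enumerate}
\item[\rm(i)] If $2<p\le10/3$, there is $C=C(p,\gamma)$ such that every solution of \eqref{eq} with $|u|_2\ge1$ satisfies
\[
\iint_{|x-y|\ge L}u^2(x)u^2(y)\,dxdy\le CL^{-\frac{p-2}{4(4-p)}}|u|_2^4\quad\text{for }L\ge1,\qquad |\nabla u|_2^2\le C|u|_2^4 .
\]
\item[\rm(ii)] If $p>10/3$, the solutions in Theorem \ref{th1} can be chosen such that, as $E\to\infty$, we have $|u|_2\to\infty$,
\[
\sup_{z\in\R^2}\int_{B_L(z)}u^2\,dx=o(|u|_2^2)\quad\text{for every fixed }L,\qquad |\nabla u|_2^2\ge c\,(\log E)\,|u|_2^4 .
\]
\end{enumerate}
\end{theorem}

Part (i) requires no assumption on the sign, the symmetry or the Morse index of $u$. The solutions in Theorem \ref{th1} spread along curves whose diameter tends to infinity, so part (i) shows that no such family exists for $p\le10/3$. We do not know whether solutions without symmetry exist in this range for every $\gamma$. They do exist for weak coupling, in particular for the exponent $p=3$ emphasized in \cite{DW}.

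\begin{theorem}\label{th3}
Suppose that $p>2$, and let $G,\tau$ be as in Theorem \ref{th1}. Then there are $c,\gamma_0>0$ such that, for $0<\gamma<\gamma_0$, equation \eqref{eq} has at least $\exp\big(c\gamma^{-1}|\log\gamma|^{-2}\big)$ pairwise noncongruent solutions of exact symmetry type $(G,\tau)$.
\end{theorem}

Let us describe the construction. After a rescaling, our solutions are close to a sum of copies of $\pm Q$, where $Q$ is the ground state of $-\Delta Q+Q=Q^{p-1}$. These spikes occupy $n$ sites on a nearly circular curve, with alternating signs. Neighbours repel each other, and the resulting pressure supports the necklace against its own attraction. Since the logarithmic potential is unbounded, a large necklace creates its own high frequency. This provides the small parameter which the equation lacks, and it does so when $p>10/3$.

The multiplicity comes from a defect. A spike may be replaced by two spikes of the same sign, placed across the necklace. Together with their two neighbours they form two equilateral triangles, in which the attraction between the twins exactly balances the repulsion from the neighbours. We show that such defects can be put on any set of nonadjacent sites of small density.

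The closest earlier result is due to Ao, Musso, Pacard and Wei \cite{AMPW}, who constructed solutions without symmetry of the local equation ($\gamma=0$) from balanced networks of spikes; see also \cite{MPW}. We use their principle that attracting and repelling bonds can be balanced like the forces in a framework. Rings with many spikes in an external potential were introduced by Wei and Yan \cite{WY}. They were treated without symmetry, by means of a continuum limit, by del Pino, Wei and Yao \cite{PWY}. Linear estimates which are uniform in the number of spikes go back to \cite{LNW}. Clusters in which a Coulomb force competes with the overlap of spikes appear in \cite{RV}.

The main difficulty here is that, in Theorem \ref{th1}, the distance between neighbours is only of order $\log\log n$. Our error bounds for the force on one spike are therefore negative powers of $\log n$, whereas the nonlocal force on it is smaller than $1/n$. Thus the reduced equations cannot be solved one by one. We write them as an exact conservation law for the momentum flux between Voronoi cells, and we sum this law along the necklace \emph{before} making any approximation. The errors then do not accumulate, and the summed equations are uniformly close to a nondegenerate equation for a closed curve.

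The paper is organized as follows. Section 2 contains the linear theory and the analysis of the limiting curve. In Section 3 we construct the necklaces. Theorems \ref{th1} and \ref{th3} are proved in Section 4, and Theorem \ref{th2} is proved in Section 5.

We identify $\R^2$ with $\C$, and a dot denotes the real scalar product. We write $|\cdot|_s$ for the norm of $L^s(\R^2)$ and $B_t(y)$ for the disc of radius $t$ about $y$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

\section{Preliminaries}

In Sections 2 and 3, $p>2$ is fixed and all constants depend only on $p$. We set
\[
f(t)=|t|^{p-2}t,\qquad \alpha=\min\{1,p-2\},\qquad \beta=\alpha/10 .
\]
Let $Q\in H^1(\R^2)$ be the positive radial solution of $-\Delta Q+Q=f(Q)$, and let $m_0=|Q|_2^2$. We use the following classical facts \cite{GNN,Kw,NT}. The function $Q$ is strictly decreasing in $r=|y|$, and both $r^{1/2}e^rQ(r)$ and $-r^{1/2}e^rQ'(r)$ tend to the same constant $Q_\infty>0$ as $r\to\infty$. The bounded solutions of $-\Delta\varphi+\varphi=f'(Q)\varphi$ are the linear combinations of $\partial_1Q$ and $\partial_2Q$. Finally, the Nehari and Pohozaev identities give
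\begin{equation}\label{Qid}
|\nabla Q|_2^2=\tfrac{p-2}2m_0,\qquad |Q|_p^p=\tfrac p2m_0 .
\end{equation}

Consider finitely many points $y_a\in\R^2$ with mutual distances at least $4$, and signs $\sigma_a\in\{-1,1\}$. Fix a radial function $0\le\chi\in C_c^\infty(B_1(0))$, $\chi\ne0$, and put
\begin{gather*}
Q_a=Q(\cdot-y_a),\qquad U=\sum_a\sigma_aQ_a,\qquad Z_a=(\chi\nabla Q)(\cdot-y_a),\\
d(y)=\min_a|y-y_a|,\qquad \Omega_a=\{y:|y-y_a|=d(y)\},\\
\xi(y)=\sum_ae^{-\beta\sqrt{1+|y-y_a|^2}},\qquad \|g\|_\xi=\sup_{\R^2}|g|/\xi .
\end{gather*}
A disc of radius $t$ contains at most $C(1+t)^2$ of the points. Hence
\begin{equation}\label{sum}
\sum_{a:\,|y-y_a|\ge t}e^{-\theta|y-y_a|}\le C_{\theta,\theta'}\,e^{-\theta't}\qquad\text{for }t\ge0,\ 0<\theta'<\theta .
\end{equation}
From this and a direct computation we get
\begin{equation}\label{xi}
e^{-\beta d}\le C\xi,\qquad (1+d)\xi\le Ce^{-\beta d/2},\qquad \Delta\xi\le\beta^2\xi .
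\end{equation}

\begin{lemma}\label{lin}
There are $\eta,C>0$, independent of the number of points, with the following property. Suppose that the points have mutual distances at least $1/\eta$, and that $q,g$ are continuous functions with $-\eta\le q\le\eta(1+d)$ and $\|g\|_\xi<\infty$. Then there are unique $c_a\in\R^2$ and $\varphi\in H^1(\R^2)$ with $\int|q|\varphi^2<\infty$ such that
\begin{equation}\label{linear}
-\Delta\varphi+(1+q-f'(U))\varphi=g+\sum_ac_a\cdot Z_a,\qquad \int\varphi Z_a=0\quad\text{for all }a .
\end{equation}
Moreover, $\|\varphi\|_\xi+\max_a|c_a|\le C\|g\|_\xi$ and $|\varphi|+|\nabla\varphi|\le C\|g\|_\xi\,e^{-\beta d/2}$.
\end{lemma}

\begin{proof}
Let $\eta\le1/4$, and choose $r_0$ such that $f'(U)\le1/4$ on $\{d\ge r_0\}$. Any solution is of class $C^1$, and by Kato's inequality
\[
(-\Delta+\tfrac12)|\varphi|\le|g|+\sum_a|c_a||Z_a|+C|\varphi|1_{\{d\le r_0\}} .
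\]
Since $(-\Delta+\frac12)\xi\ge\xi/4$, the weak maximum principle in $H^1(\R^2)$ yields
\begin{equation}\label{mp}
\|\varphi\|_\xi\le C\Big(\|g\|_\xi+\max_a|c_a|+\sup_{d\le r_0}|\varphi|\Big)<\infty .
\end{equation}
We test \eqref{linear} with $\nabla Q_a$. As $\eta\to0$, the quantities
\[
\int\big(|q|+|f'(U)-f'(Q_a)|\big)|\nabla Q_a|\qquad\text{and}\qquad\sum_{b\ne a}\int|Z_b||\nabla Q_a|
\]
tend to zero uniformly, while $\int Z_a\otimes\nabla Q_a$ is a fixed positive multiple of the identity. Therefore $\max|c_a|\le C\|g\|_\xi+o(1)\|\varphi\|_\xi$.

If the bound for $\|\varphi\|_\xi$ were false, there would be a sequence of solutions with $\eta\to0$, $\|g\|_\xi\to0$ and $\|\varphi\|_\xi=1$. Then $\max|c_a|\to0$, and by \eqref{mp} there are indices $a$ for which $\sup_{B_{r_0}(y_a)}|\varphi|$ stays away from zero. A subsequence of $\varphi(\cdot+y_a)$ converges in $C^1_{loc}$ to a nonzero bounded solution of $-\Delta\varphi+\varphi=f'(Q)\varphi$ which is orthogonal to $\chi\nabla Q$. This is impossible. The gradient bound follows from \eqref{xi} and interior estimates, since $|\Delta\varphi|\le C\|g\|_\xi(1+d)\xi$.

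Finally, consider the Hilbert space with squared norm $\int(|\nabla\varphi|^2+(1+q)\varphi^2)$ and constraints $\int\varphi Z_a=0$. The term $f'(U)\varphi$ is a compact perturbation in this space. Hence existence follows from uniqueness and the Fredholm alternative.
\end{proof}

Next we study the limit problem, which describes an inextensible closed curve under its own attraction. Let $\T=\R/2\pi\Z$, with distance $|s-t|$. We denote mean values over $\T$ by $\langle\cdot\rangle$ and put $\hat F(k)=\langle Fe^{-iks}\rangle$. Let $S$ be the odd function on $\T$ with $S(s)=\frac12-\frac s{2\pi}$ for $0<s<2\pi$. If $(t,t')$ is a positively oriented arc, then
\begin{equation}\label{saw}
S(\cdot-t)-S(\cdot-t')=1_{(t,t')}-\langle1_{(t,t')}\rangle\qquad\text{a.e.}
\end{equation}
Distinguishing whether or not $s$ lies on the shorter arc between $t$ and $t'$, we find
\begin{equation}\label{ker}
\frac{|S(s-t)-S(s-t')|}{|t-t'|}\le\frac C{|s-t|+|s-t'|+|t-t'|} .
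\end{equation}
For a bi-Lipschitz map $\zeta:\T\to\C$ we may therefore define
\[
\cN[\zeta](s)=\frac1{2\pi}\int_\T\int_\T\frac{S(s-t)-S(s-t')}{\overline{\zeta(t)-\zeta(t')}}\,dtdt' .
\]

Let $\cY$ be the real Banach space of all $F\in L^\infty(\T,\C)$ with $\langle F\rangle=0$, and let $F^0(s)=ie^{is}$. The derivative of the map $\C\ni T_0\mapsto\langle(F^0+T_0)/|F^0+T_0|\rangle$ at $0$ is $\frac12\Id$. So for $F$ near $F^0$ there is a unique small constant $T_0$, depending smoothly on $F$, such that $T=F+T_0$ satisfies $\langle T/|T|\rangle=0$. We define the closed curve $\zeta_F$ by $\zeta_F'=T/|T|$ and $\langle\zeta_F\rangle=0$, and we set
\[
\cK(F)=\cN[\zeta_F]+\omega(F)e^{is},\qquad \omega(F)=\operatorname{Re}\hat F(1).
\]
One should think of $T$ as the force transmitted along the curve. The equilibrium condition is $F+\cN[\zeta_F]=0$, and the term with $\omega$ removes its invariance under rotations.

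\begin{lemma}\label{curve}
The map $\cK$ is smooth from a neighbourhood of $F^0$ in $\cY$ to $\cY$, and $F^0+\cK(F^0)=0$. The operator $K=\cK'(F^0)$ is compact from $\cY$ to $C(\T,\C)$, and $\Id+K$ is invertible on $\cY$.
\end{lemma}

\begin{proof}
We have $\cN[\zeta](s)=\iint k_s\,m_\zeta$, where
\[
k_s(t,t')=\frac{S(s-t)-S(s-t')}{2\pi|t-t'|},\qquad m_\zeta(t,t')=\frac{|t-t'|}{\overline{\zeta(t)-\zeta(t')}} .
\]
Near $\zeta_{F^0}=e^{is}$, the function $m_\zeta\in L^\infty(\T^2)$ depends smoothly on $\zeta\in W^{1,\infty}$. By \eqref{ker}, the $k_s$ are translates of one function in $L^1(\T^2)$. Hence $m\mapsto\iint k_sm$ is compact from $L^\infty(\T^2)$ to $C(\T)$ by the Arzel\`a-Ascoli theorem. This proves smoothness and compactness.

For $k\ne0$, the $k$-th Fourier coefficient of $\cN[\zeta]$ is
\begin{equation}\label{four}
\frac1{4\pi^2ik}\iint\frac{e^{-ikt}-e^{-ikt'}}{\overline{\zeta(t)-\zeta(t')}}\,dtdt' .
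\end{equation}
For $\zeta=e^{is}$ this equals $-i$ if $k=1$ and vanishes otherwise. Thus $\cK(F^0)=-F^0$.

It remains to show that $\Id+K$ is injective. Let $\dot F\in\cY$, and write the corresponding variation of $T$ as $\dot T=e^{is}(i\lambda-\theta)$ with real functions $\lambda,\theta$. The variation $z$ of $\zeta_F$ satisfies $z'=-e^{is}\theta$. Consequently,
\[
\hat\theta(\pm1)=0,\qquad (1-m)\,\overline{\hat z(1-m)}=-i\hat\theta(m)\quad\text{for }m\in\Z .
\]
We differentiate \eqref{four} with $k=1+m$ and substitute $t'=t+x$. Integration in $t$ singles out the coefficient $\hat z(1-m)$, and the remaining factor
\[
\frac{(1-e^{-i(1+m)x})(1-e^{-i(1-m)x})}{(1-e^{-ix})^2}=1-\frac{1-\cos mx}{1-\cos x}
\]
has mean value $1-|m|$. So for $m\ne-1$ the $(1+m)$-th coefficient of the variation of $\cN$ is
\[
\frac{|m|-1}{i(1+m)}\,\overline{\hat z(1-m)}=\frac{\hat\theta(m)}{1+|m|} .
\]
Also $\omega(\dot F)=-\hat\theta(0)$. Therefore $(\Id+K)\dot F=0$ implies
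\[
i\hat\lambda(0)=\hat\theta(0),\qquad i\hat\lambda(m)=\frac{|m|}{1+|m|}\hat\theta(m)\quad\text{for }m\ne0,-1 .
\]
Recall that $\lambda$ and $\theta$ are real. The first equation shows that both coefficients of order $0$ vanish, and the case $m=1$ gives $\hat\lambda(\pm1)=0$. For $|m|\ge2$ we compare the equation for $m$ with the conjugate of the equation for $-m$, and we get $\hat\lambda(m)=\hat\theta(m)=0$. Hence $\dot T=0$ and $\dot F=\dot T-\langle\dot T\rangle=0$.
\end{proof}

\section{Existence of necklace solutions}

A \emph{pattern} is a pair $(n,D)$, where $n$ is even and $D\subset\Z_n$ contains no two consecutive elements. The elements of $\Z_n$ are called sites. Put
\[
h=\frac{2\pi}{n-(2-\sqrt3)|D|} .
\]
We define $s_j\in\T$ by $s_0=0$, by $s_{j+1}-s_j=\frac{\sqrt3}2h$ if $j$ or $j+1$ belongs to $D$, and by $s_{j+1}-s_j=h$ otherwise. The points $s_j$ with $j\notin D$ divide $\T$ into arcs, which we call \emph{links}. A link has length $\kappa h$, where either $\kappa=1$, or $\kappa=\sqrt3$ and its midpoint is some $s_j$ with $j\in D$. We regard $\kappa$ as a step function, and we let $\Pi$ denote averaging over the links.

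A site $j\notin D$ carries one \emph{single} spike. A site $j\in D$ carries two \emph{twins}, an outer and an inner one. Spikes are denoted by $a,b$. For a spike $a$ at the site $j$ we put $s_a=s_j$ and $\sigma_a=(-1)^j$. Two different spikes are \emph{bonded} if their sites are equal or consecutive.

Let $\mathbb D_n$ be the dihedral group of the maps $j\mapsto k\pm j$ on $\Z_n$. Each element of $\mathbb D_n$ which preserves $D$ is induced by a unique $A\in O(2)$ acting on the points $e^{is_j}$. These $A$ form a group $H$, and $\tau_H(A)=(-1)^k$ is a homomorphism. The group $H$ acts on $\T$ and on the spikes, sending outer twins to outer twins. We have $\sigma_{Aa}=\tau_H(A)\sigma_a$.

For $\ell\ge1$ we set
\begin{equation}\label{par}
R=\frac\ell h,\qquad P=\sqrt{8\pi}\,Q_\infty^2\,\ell^{-1/2}e^{-\ell},\qquad \eps=\eps(\ell)=\frac{2h\ell P}{\pi m_0^2},
\end{equation}
and we consider the equation
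\begin{equation}\label{res}
-\Delta v+(1+\eps W_v)v=f(v),\qquad W_v(y)=\int_{\R^2}\log\frac{|y-z|}R\,v^2(z)\,dz .
\end{equation}
Here $\ell$, $R$ and $P$ will be the approximate spacing, radius and pressure of the necklace.

In this section, $\rho>0$ is a small constant depending only on $p$, and $\delta>0$ is small depending on $p$ and $\rho$. We assume that
\begin{equation}\label{small}
n\ge1/\delta,\qquad |D|\le\delta n,\qquad \ell_*\ge1/\delta .
\end{equation}
No relation between $n$ and $\ell_*$ is required. The symbol $o(1)$ denotes quantities which tend to zero as $\delta\to0$, uniformly in all other data. The constants in $O(\cdot)$ do not depend on $\rho$ or $\delta$.

We now specify the positions of the spikes. A triple $(F,w,\ell)$ is \emph{admissible} if
\[
F=\Pi F\in\cY,\qquad\|F-F^0\|_\infty\le\rho,\qquad|\ell-\ell_*|\le1,
\]
and $w=(w_a)$ is a family of vectors with $|w_a|\le\rho^2$ for twins and $w_a=0$ for single spikes. Given such a triple, we choose a small constant $T_0$ such that the step functions
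\[
T=F+T_0,\qquad r=\ell-\log\frac{|T|}\kappa\qquad\text{satisfy}\qquad\Big\langle\frac r\ell\,\frac T{|T|}\Big\rangle=0 .
\]
As an equation for $T_0$, this is a $C^1$ perturbation of size $O(1/\ell)$ of the one solved before Lemma \ref{curve}. So it has a unique solution in a fixed small disc about $0$. This solution depends continuously on $(F,\ell)$ and differs from the earlier one by $O(1/\ell)$. Define the closed polygon $\zeta$ by $\zeta'=\frac r\ell\frac T{|T|}$ and $\langle\zeta\rangle=0$, and put
\[
y_a=R\zeta(s_a)\quad\text{for single spikes},\qquad
y_a=R\zeta(s_a)\mp\frac i2\,\frac{rT}{|T|}(s_a)+w_a\quad\text{for twins},
\]
with the upper sign for the outer twin. A link with $\kappa=1$ thus gives a bond of length $r$ and direction $T/|T|$. If $w=0$, a link with $\kappa=\sqrt3$ gives a rhombus made of two equilateral triangles of side $r$, whose long diagonal has direction $T/|T|$.

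Write $r_{ab}=|y_a-y_b|$ and $\nu_{ab}=(y_b-y_a)/r_{ab}$ for $a\ne b$. We claim that
\begin{equation}\label{geo}
\begin{gathered}
y_a/R=\zeta_F(s_a)+o(1)=e^{is_a}+O(\rho),\qquad r_{ab}\ge C^{-1}(\ell+R|s_a-s_b|),\\
|r_{ab}-\ell|\le1\ \text{ if $a,b$ are bonded},\qquad r_{ab}\ge\tfrac32\ell\ \text{ otherwise}.
\end{gathered}
\end{equation}
The statements on $y_a/R$ and on bonded pairs follow from the definitions, since $\log\sqrt3<1$. For the others, let $y_a^0=Re^{is_a}$ for single spikes and $y_a^0=(R\pm\ell/2)e^{is_a}$ for twins. Since $\zeta'-F^0=O(\rho)$, we have
\[
|(y_a-y_b)-(y_a^0-y_b^0)|\le C\rho(\ell+R|s_a-s_b|),\qquad \ell+R|s_a-s_b|\le C|y_a^0-y_b^0| .
\]
If $a,b$ are not bonded, then $|s_a-s_b|\ge\sqrt3h$ and hence $|y_a^0-y_b^0|\ge1.7\ell$. This proves \eqref{geo}. From now on we use the notation of Section 2 for the points $y_a$.

The following proposition is the main result of this section. The function $\Theta$ in it will be used to return from \eqref{res} to \eqref{eq}.

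\begin{proposition}\label{main}
Suppose that \eqref{small} holds with $\delta$ sufficiently small, and let
\[
\Theta:[\ell_*-1,\ell_*+1]\times[\tfrac12nm_0,2nm_0]\to[\ell_*-1,\ell_*+1]
\]
be continuous. Then there are an admissible triple $(F,w,\ell)$ and a solution $v\in X$ of \eqref{res} such that $\ell=\Theta(\ell,|v|_2^2)$, $v\circ A=\tau_H(A)v$ for $A\in H$, and
\begin{equation}\label{close}
|v-U|+|\nabla(v-U)|\le Ce^{-(\frac12+2\beta)\ell}e^{-\beta d/2} .
\end{equation}
\end{proposition}

We prepare the proof with three lemmas, in which an admissible triple is fixed.

\begin{lemma}\label{corr}
Let $\psi\in C(\R^2)$ with $|\psi|\le1$, and put $\varphi=e^{-(\frac12+\beta)\ell}\xi\psi$ and $v=U+\varphi$. Then
\begin{equation}\label{Wbd}
-C\ell^2e^{-\ell}\le\eps W_v\le C\ell^2e^{-\ell}(1+d) .
\end{equation}
Let $\tilde\varphi$ be the solution of \eqref{linear} with
\[
q=\eps W_v,\qquad g=f(v)-\sum_af(\sigma_aQ_a)-f'(U)\varphi-qU .
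\]
Then $\|\tilde\varphi\|_\xi\le Ce^{-(\frac12+2\beta)\ell}$, and $\tilde v=U+\tilde\varphi$ satisfies \eqref{close}.
\end{lemma}

\begin{proof}
For \eqref{Wbd} we only use that $v^2\le Ce^{-\beta d}\le C\sum_ae^{-\beta|\cdot-y_a|}$. By \eqref{geo}, a disc of radius $t$ contains at most $C(1+t)$ of the points $y_a$. Since $v$ is also bounded,
\begin{equation}\label{growth}
\int_{B_t(y)}v^2\le Ct\qquad\text{for all }y\in\R^2,\ t>0 .
\end{equation}
Hence $W_v(y)\ge-\int_0^Rt^{-1}\int_{B_t(y)}v^2\,dt\ge-CR$. On the other hand, $\log(|y-z|/R)\le4+d(y)+d(z)$, so that $W_v\le Cn(1+d)\le CR(1+d)$. As $\eps R\le C\ell^2e^{-\ell}$, we obtain \eqref{Wbd}.

On $\Omega_a$ let $\bar Q=\sum_{b\ne a}Q_b$. By \eqref{sum} and \eqref{geo}, $\bar Q\le C_\theta e^{-\theta\max\{d,\ell-d\}}$ for every $\theta<1$. We have $\frac\alpha2d+\max\{d,\ell-d\}\ge(\frac12+\frac\alpha4)\ell$ and $\frac\alpha4>2\beta$. Taking $\theta$ close to $1$, we get
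\[
\Big|f(U)-\sum_bf(\sigma_bQ_b)\Big|\le C(Q_a+\bar Q)^\alpha\bar Q\le Ce^{-\theta(\alpha d+\max\{d,\ell-d\})}\le Ce^{-(\frac12+2\beta)\ell}e^{-\beta d} .
\]
Furthermore,
\[
|f(v)-f(U)-f'(U)\varphi|\le C|\varphi|^{1+\alpha}\le Ce^{-\frac{1+\alpha}2\ell}\xi,\qquad |qU|\le C\ell^2e^{-\ell}\xi .
\]
Thus $\|g\|_\xi\le Ce^{-(\frac12+2\beta)\ell}$, and Lemma \ref{lin} applies.
\end{proof}

Now let $v\in C^1(\R^2)$ be any function satisfying \eqref{close}. Then \eqref{Wbd} and \eqref{growth} hold for $v$ as well. We consider its stress tensor
\[
\Sigma=\nabla v\otimes\nabla v-\Big(\frac12|\nabla v|^2+\frac12(1+\eps W_v)v^2-\frac1p|v|^p\Big)\Id,
\]
and we define fluxes and residual forces by
\[
J_{ab}=\int_{\Omega_a\cap\Omega_b}\Sigma\,\nu_{ab}\,d\mathcal H^1,\qquad
\cR_a=\sum_{b\ne a}J_{ab}+\frac\eps2\int_{\Omega_a}v^2\nabla W_v .
\]
We have $J_{ab}=-J_{ba}$. Also $\int v^2\nabla W_v=0$, because the kernel of $\nabla W_v$ is odd. Hence
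\begin{equation}\label{total}
\sum_a\cR_a=0 .
\end{equation}

\begin{lemma}\label{flux}
If $a,b$ are bonded, then $J_{ab}=P\big(-\sigma_a\sigma_be^{\ell-r_{ab}}\nu_{ab}+o(1)\big)$. Otherwise $|J_{ab}|\le o(1)Pe^{-|s_a-s_b|/h}$.
\end{lemma}

\begin{proof}
Let $t$ be the arclength on the bisector of $y_a$ and $y_b$, measured from their midpoint. On $\Omega_a\cap\Omega_b$ we have $d=(r_{ab}^2/4+t^2)^{1/2}$. By \eqref{sum}, \eqref{close} and \eqref{Wbd},
\begin{equation}\label{Sbd}
|\Sigma|\le C\big(e^{-1.99d}+e^{-(1+4\beta)\ell}e^{-\beta d/2}\big).
\end{equation}
If $a,b$ are not bonded, then $r_{ab}\ge\frac32\ell$, and integration gives
\[
|J_{ab}|\le C\big(e^{-0.9r_{ab}}+e^{-(1+4\beta)\ell}e^{-\beta r_{ab}/8}\big)=o(1)Pe^{-\beta r_{ab}/8}.
\]
The assertion follows because $r_{ab}\ge C^{-1}\ell|s_a-s_b|/h$ and $\ell$ is large.

Let $a,b$ be bonded. For $|t|\ge\ell/10$ we have $d\ge0.505\ell$, so this part contributes $o(1)P$ by \eqref{Sbd}. By the parallelogram law, all other centres have distance at least $0.86\ell$ from the midpoint. Hence the segment $|t|\le\ell/10$ lies in $\Omega_a\cap\Omega_b$. On it, $v$ and $\nabla v$ agree with $\sigma_aQ_a+\sigma_bQ_b$ and its gradient up to $O(e^{-(\frac12+2\beta)\ell})$. Up to an error $O(e^{-(1+2\beta)\ell})$, we therefore have
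\[
\Sigma\nu_{ab}=
\begin{cases}
-2\big(Q(d)^2+Q'(d)^2t^2/d^2\big)\nu_{ab}&\text{if }\sigma_a=\sigma_b,\\[1mm]
2Q'(d)^2\big(1-t^2/d^2\big)\nu_{ab}&\text{if }\sigma_a=-\sigma_b .
\end{cases}
\]
We substitute $t=\sqrt{r_{ab}}\,x$ and use the asymptotics of $Q$ and $Q'$. By dominated convergence, the integral over the segment equals
\[
-\sigma_a\sigma_b\,4Q_\infty^2r_{ab}^{-1/2}e^{-r_{ab}}\Big(\int_\R e^{-2x^2}dx+o(1)\Big)\nu_{ab}.
\]
In view of \eqref{par}, this is the claim.
\end{proof}

The next lemma is the key step. It concerns the sum of the residual forces along the necklace,
\[
\cP(s)=\frac1P\sum_a\cR_aS(s-s_a).
\]
By \eqref{total}, $\cP\in\cY$ is a step function. Its jump at $s_j$ is $P^{-1}\sum_{s_a=s_j}\cR_a$.

\begin{lemma}\label{red}
\begin{enumerate}
\item[\rm(i)] $\cP=F+\cN[\zeta_F]+O(\rho^2)+o(1)$ in $L^\infty(\T)$.
\item[\rm(ii)] For every twin $a$,
\[
\cR_a^*:=\frac{\cR_a}{Pe^{\ell-r(s_a)}}=(\mathcal Lw)_a+O(\rho^4)+o(1).
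\]
Here, if $b$ is the other twin at the same site, $(\mathcal Lw)_a=\frac32w_a^\parallel+w_b^\perp-\frac12w_a^\perp$, where $\parallel$ and $\perp$ denote the orthogonal projections onto $\R T(s_a)$ and $i\R T(s_a)$. The operator $\mathcal L$ has a uniformly bounded inverse in the maximum norm.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Omega_a$ we have $v^2\le Ce^{-\beta|y-y_a|}$, and $\int_{\Omega_a}v^2=m_0+o(1)$. Since
\[
\Big|\frac1{y-z}-\frac1{y_a-y_b}\Big|\le\frac{|y-y_a|+|z-y_b|}{r_{ab}\,|y-z|},
\]
it follows that
\begin{equation}\label{grav}
N_{ab}:=\frac\eps2\int_{\Omega_a}\!\int_{\Omega_b}\frac{v^2(y)v^2(z)}{\overline{y-z}}\,dzdy=\frac{Ph^2}\pi\,\frac{1+o(1)}{\overline{(y_a-y_b)}/R}\qquad\text{for }a\ne b,
\end{equation}
with a complex $o(1)$. The double integral is antisymmetric in $a,b$. Therefore $\cR_a=\sum_{b\ne a}(J_{ab}+N_{ab})$, and we have the exact formula
\begin{equation}\label{exact}
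\cP(s)=\frac1{2P}\sum_{a\ne b}(J_{ab}+N_{ab})\big(S(s-s_a)-S(s-s_b)\big).
\end{equation}
Pairs with $s_a=s_b$ do not contribute to it.

(i) We first sum $J_{ab}/P$ over the spikes $a$ at the site $j$ and $b$ at the site $j+1$. Note that $e^{\ell-r}=|T|/\kappa$. By Lemma \ref{flux}, the sum is $T+o(1)$ if $\kappa=1$, where $T$ is evaluated on $(s_j,s_{j+1})$. If $\kappa=\sqrt3$, it is
\[
\frac T{\sqrt3}\big(e^{i\pi/6}+e^{-i\pi/6}\big)+O(\rho^2)+o(1)=T+O(\rho^2)+o(1).
\]
By \eqref{saw}, the fluxes of bonded pairs contribute $T-\langle T\rangle=F$ to \eqref{exact}, up to $O(\rho^2)+o(1)$.

Next, among the pairs whose sites are $k$ steps apart, at most $Ck$ have the point $s$ on the shorter arc between them. There are at most $Cn$ such pairs in all, and their arcs have length at most $kh$. By \eqref{saw} and Lemma \ref{flux}, the remaining fluxes contribute at most $o(1)\sum_kke^{-k/2}=o(1)$.

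By \eqref{grav}, the terms $N_{ab}$ contribute
\begin{equation}\label{riem}
\frac{h^2}{2\pi}\sum_{s_a\ne s_b}(1+o(1))\frac{S(s-s_a)-S(s-s_b)}{\overline{(y_a-y_b)}/R} .
\end{equation}
By \eqref{ker} and \eqref{geo}, the summand is bounded by $C(h+|s-s_a|)^{-1/2}(h+|s-s_b|)^{-1/2}$. Fix $\eta>0$ and let $\delta<\eta$. The sum of $h(h+|s-s_b|)^{-1/2}$ over any set of $O(\eta n)$ spikes is $O(\sqrt\eta)$. So the pairs which contain a twin or satisfy $|s_a-s_b|\le\eta$ contribute $O(\sqrt\eta)$ to \eqref{riem}. The same bound holds for the part $|t-t'|\le\eta$ of the integral $\cN[\zeta_F](s)$.

On the set $|t-t'|>\eta$, the integrand of $\cN[\zeta_F](s)$ is bounded and piecewise Lipschitz, with jumps only at $t=s$ and $t'=s$ and with bounds depending only on $\eta$. Moreover, $s_j=2\pi j/n+o(1)$, $nh=2\pi+o(1)$ and $y_a/R=\zeta_F(s_a)+o(1)$. Hence the remaining part of \eqref{riem} is a Riemann sum which differs from the remaining part of the integral by $o(1)$, uniformly in $s$. Since $\eta$ is arbitrary, (i) follows.

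(ii) By \eqref{grav} and \eqref{geo}, $\sum_b|N_{ab}|\le CPh\log n=o(1)P$. The fluxes from spikes not bonded to $a$ also add up to $o(1)P$. Let $\nu^0_{ab}$ be the value of $\nu_{ab}$ for $w=0$. For the three spikes $b$ bonded to $a$ we have $r_{ab}=r(s_a)+\nu_{ab}^0\cdot(w_b-w_a)+o(1)$, and so
\[
\cR_a^*=-\sum_{b\text{ bonded to }a}\sigma_a\sigma_b\,e^{-\nu_{ab}^0\cdot(w_b-w_a)}\nu_{ab}^0+o(1).
\]
In a suitable orthonormal frame whose first vector is parallel to $T(s_a)$, the two single neighbours have $\nu^0_{ab}=(\pm\frac{\sqrt3}2,-\frac12)$ and $\sigma_a\sigma_b=-1$. The other twin has $\nu_{ab}^0=(0,-1)$ and $\sigma_a\sigma_b=1$. The sum therefore vanishes at $w=0$, and its linear part is $(\mathcal Lw)_a$. On each pair of twins, $\mathcal L$ is symmetric with eigenvalues $\frac32,\frac32,\frac12,-\frac32$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
\emph{Step 1: A fixed point problem.} As $h\to0$, $\Pi$ converges to the identity uniformly on compact subsets of $C(\T,\C)$. By Lemma \ref{curve}, $\|\Pi K-K\|=o(1)$. Thus $\Id+\Pi K$ has a uniformly bounded inverse on $\cY$, and this inverse preserves $\Pi\cY$.

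Let $\mathcal B$ be the set of all $(\psi,F,w,\ell)$ such that $\psi\in C(\R^2)$, $|\psi|\le1$ and $(F,w,\ell)$ is admissible. With locally uniform convergence for $\psi$, this is a closed convex subset of a Fr\'echet space. Given a point of $\mathcal B$, let $\tilde\varphi,\tilde v$ be as in Lemma \ref{corr}, and compute $\cR_a$ and $\cP$ from $\tilde v$. Define
\begin{align*}
\tilde\psi&=e^{(\frac12+\beta)\ell}\tilde\varphi/\xi,&
\tilde F&=F-(\Id+\Pi K)^{-1}\Pi\big(\cP+\omega(F)e^{is}\big),\\
\tilde w&=w-\mathcal L^{-1}\cR^*\quad\text{(on the twins)},&
\tilde\ell&=\Theta(\ell,|\tilde v|_2^2).
\end{align*}
The last expression is defined because $|\tilde v|_2^2=nm_0(1+o(1))$. By Lemma \ref{corr}, $|\tilde\psi|\le Ce^{-\beta\ell}$. By Lemma \ref{red}(ii), $\tilde w_a=O(\rho^4)+o(1)$. By Lemmas \ref{red}(i) and \ref{curve},
\[
\cP+\omega(F)e^{is}=F+\cK(F)+O(\rho^2)+o(1)=(\Id+K)(F-F^0)+O(\rho^2)+o(1).
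\]
Since $\Pi F^0-F^0=O(h)$, this gives $\tilde F=F^0+O(\rho^2)+o(1)$. Choosing first $\rho$ and then $\delta$ small, we obtain a map from $\mathcal B$ into itself.

The image of this map is relatively compact, because the functions $\tilde\psi$ are locally uniformly Lipschitz. The map is also continuous. Indeed, along a convergent sequence in $\mathcal B$, the functions $v$ have a common exponentially decaying bound, so $q$ and $g$ converge locally uniformly. Elliptic estimates and the uniqueness in Lemma \ref{lin} show that $\tilde v$ converges in $C^1_{loc}$, again with a common exponential bound. The indicator function of $\Omega_a\cap\Omega_b$, as a function of the arclength $t$ on the bisector, converges almost everywhere. So the $\cR_a$ converge by dominated convergence.

\emph{Step 2: Symmetry.} Let $\mathcal B_H\subset\mathcal B$ be defined by
\[
\psi\circ A=\tau_H(A)\psi,\qquad F(As)=(\det A)AF(s),\qquad w_{Aa}=Aw_a\qquad\text{for }A\in H .
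\]
This set is closed and convex, and it contains $(0,\Pi F^0,0,\ell_*)$. For a point of $\mathcal B_H$, the uniqueness of $T_0$ shows that $T$ has the symmetry of $F$. Hence $\zeta(As)=A\zeta(s)$ and $y_{Aa}=Ay_a$. The uniqueness in Lemma \ref{lin} gives $\tilde v\circ A=\tau_H(A)\tilde v$, and so $\cR_{Aa}=A\cR_a$. Since $S$ is odd, $\cP$ has the symmetry of $F$. So does $\omega(F)e^{is}$, because $\omega(F)=0$ if $H$ contains a reflection. Finally, $\Pi$, $\mathcal L$ and $\cK$ commute with the respective actions of $H$, and so does $K$ because $F^0$ is fixed. Thus $\mathcal B_H$ is mapped into itself, and the Schauder-Tychonoff theorem yields a fixed point in $\mathcal B_H$.

\emph{Step 3: The multipliers vanish.} At the fixed point, $v=\tilde v$ satisfies \eqref{close}, $\ell=\Theta(\ell,|v|_2^2)$ and
\[
-\Delta v+(1+\eps W_v)v-f(v)=\sum_ac_a\cdot Z_a .
\]
Consequently,
\begin{equation}\label{div}
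\operatorname{div}\Sigma+\frac\eps2v^2\nabla W_v=-\sum_a(c_a\cdot Z_a)\nabla v .
\end{equation}
Integration over $\Omega_a$ gives $\cR_a=-\int(c_a\cdot Z_a)\nabla v$. As $\nabla v=\sigma_a\nabla Q_a+o(1)$ on $B_1(y_a)$, we infer that $|c_a|\le C|\cR_a|$.

Next we take the scalar product of \eqref{div} with $iy$ and integrate over $\R^2$. The left hand side gives zero, because $\Sigma$ is symmetric and $(y-z)\cdot i(y-z)=0$. Since $Z_a$ is supported in $B_1(y_a)$, we get
\begin{equation}\label{torque}
\Big|\sum_a\cR_a\cdot iy_a\Big|\le C\sum_a|c_a|\le C\sum_a|\cR_a| .
\end{equation}
The equation $\tilde w=w$ says that $\cR_a=0$ for all twins. Hence $\cP=\Pi\cP$, and $\tilde F=F$ says that $\cP=-\omega(F)\Pi e^{is}$. Comparing the jumps, we find for every single spike that
\[
\cR_a=-P\omega(F)h_a\big(ie^{is_a}+O(h)\big),
\]
where $h_a$ is the mean length of the two adjacent links. Since $y_a=R(e^{is_a}+O(\rho))$ and $\sum h_a=2\pi$, inequality \eqref{torque} becomes $R|\omega(F)|\le C|\omega(F)|$. As $R$ is large, $\omega(F)=0$. Thus all $\cR_a$ and all $c_a$ vanish, and $v$ solves \eqref{res}. By \eqref{close}, $v\in X$.
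\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th3}}

Let $v$ be a solution given by Proposition \ref{main}, let $M=|v|_2^2$, and put
\begin{equation}\label{scale}
u(x)=\mu^{\frac1{p-2}}v(\sqrt\mu\,x),\qquad\mu>0 .
\end{equation}
We have $(\log|\cdot|*u^2)(x)=\mu^{\frac2{p-2}-1}\big(W_v(\sqrt\mu x)+M\log(R/\sqrt\mu)\big)$. Hence $u$ solves \eqref{eq} provided that
\begin{equation}\label{match}
\eps=\gamma\mu^{-\frac{2(p-3)}{p-2}}\qquad\text{and}\qquad\frac1\mu+\eps M\log\frac R{\sqrt\mu}=1 .
\end{equation}
Before solving these two equations, we show that $u$ determines its pattern.

\begin{lemma}\label{rigid}
Let $\delta$ be sufficiently small, and let $u,\tilde u$ be obtained by Proposition \ref{main} and \eqref{scale} from patterns $(n,D)$ and $(n,\tilde D)$. If $u$ and $\tilde u$ are congruent, then some element of $\mathbb D_n$ maps $D$ to $\tilde D$. Moreover, $u$ has exact symmetry type $(H,\tau_H)$.
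\end{lemma}

\begin{proof}
A congruence gives $v=\pm t^{2/(p-2)}\tilde v\circ g$, where $g$ is a similarity of ratio $t$. By \eqref{close}, $|v|=Q(d(\cdot))+o(1)$ uniformly, and similarly for $\tilde v$. Comparing maxima, we get $t=1+o(1)$. Since $Q$ is strictly decreasing, each $g(y_a)$ lies within distance $1$ of a centre of $\tilde v$. The same applies to $g^{-1}$, so $g$ induces a bijection between the spikes.

By \eqref{geo}, the ratio of $r_{ab}$ to the smallest distance between centres is $1+o(1)$ for bonded pairs and at least $\frac32-o(1)$ for all others. Thus the bijection preserves bonds. It also preserves pairs of twins, which are the bonded pairs of equal sign. It therefore induces an automorphism of the cycle $\Z_n$ which maps $D$ to $\tilde D$.

Now let $g$ be an isometry with $v\circ g=\pm v$. After composing with an element of $H$, we may assume that it induces the identity on $\Z_n$. Then so do all its powers, and hence every power of $g$ moves the centre of every single spike by at most $1$. By \eqref{geo}, these centres are spread around a nearly circular curve of large radius. This rules out reflections. It also rules out nontrivial rotations, since some power would rotate by an angle in $[2\pi/3,4\pi/3]$. Nontrivial translations and glide reflections have unbounded orbits. Hence $g=\Id$.
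\end{proof}

Let $(G,\tau)$ be as in Theorem \ref{th1}. Let $q$ be the number of rotations in $G$, and let $A_q$ be the rotation by $2\pi/q$. We call $n$ \emph{compatible} if $n=qk$ with $(-1)^k=\tau(A_q)$. Since $\tau(A_q)^q=1$, the compatible numbers form an arithmetic progression of even integers.

\begin{lemma}\label{count}
Let $0<\delta\le1/10$. There is $c>0$ such that for all large compatible $n$ there are at least $e^{cn}$ patterns $(n,D)$ with $|D|\le\delta n$, pairwise inequivalent under $\mathbb D_n$, for which $(H,\tau_H)$ is conjugate to $(G,\tau)$ by a rotation.
\end{lemma}

\begin{proof}
Let $\hat G\subset\mathbb D_n$ be generated by $j\mapsto j+n/q$ and, if $G$ contains a reflection $A_0$, by $j\mapsto k_0-j$, where $k_0\in\{0,1\}$ and $(-1)^{k_0}=\tau(A_0)$. If the stabilizer of $D$ in $\mathbb D_n$ is $\hat G$, then a comparison of generators shows that $(H,\tau_H)$ is conjugate to $(G,\tau)$ by a rotation.

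Let $m=\lfloor\delta n/|G|\rfloor$. Choose $m$ consecutive sites $j_1,\dots,j_m$ such that the $|G|$ images of this interval under $\hat G$ have mutual distances greater than $m$. (If there are reflections, centre the interval between two adjacent axes.) Let $D_0$ consist of $j_1,j_3,j_m$ and of any set of sites $j_i$ with $i$ odd and $5\le i\le m-3$. Put $D=\hat GD_0$.

An element of $\mathbb D_n$ which preserves $D$ permutes the $|G|$ images of $D_0$. After composition with an element of $\hat G$ it preserves $D_0$, so it is the identity or it reverses the interval. The latter is impossible, because $j_3\in D_0$ and $j_{m-2}\notin D_0$. Hence the stabilizer of $D$ is $\hat G$. There are at least $2^{m/2-5}$ such sets $D$, and each orbit of $\mathbb D_n$ contains at most $2n$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By \eqref{close} and \eqref{Qid}, the solutions in Proposition \ref{main} satisfy
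\begin{equation}\label{en}
\frac14|\nabla v|_2^2+\Big(\frac14-\frac1p\Big)|v|_p^p=nm_0\Big(\frac{p-3}4+o(1)\Big)\qquad\text{as }\delta\to0 .
\end{equation}
We now fix $\delta$ so small that the preceding results apply and that the quantities \eqref{en}, $|\nabla v|_2^2$ and $|v|_2^2$ are all comparable to $n$. In the rest of the proof, limits refer to $n\to\infty$ and are uniform in $D$. Constants may depend on $p,\gamma,G$.

Let $(n,D)$ be one of the patterns from Lemma \ref{count}. Since $p>10/3$, the number
\[
\vartheta=1-\frac{p-2}{4(p-3)}=\frac{3p-10}{4(p-3)}
\]
is positive. Define $\ell_*\ge1$ by $\eps(\ell_*)\,nm_0\,\vartheta\log n=1$. By \eqref{par}, $\ell_*^{1/2}e^{-\ell_*}\asymp1/\log n$. Hence $\ell_*\asymp\log\log n$, and \eqref{small} holds for large $n$. For $|\ell-\ell_*|\le1$ we have
\begin{equation}\label{epsl}
\eps(\ell)=\eps(\ell_*)e^{\ell_*-\ell}(1+o(1)).
\end{equation}
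Define $\mu=\mu(\ell)$ by the first equation in \eqref{match}. Then
\begin{equation}\label{mu}
\mu\asymp(n\log n)^{\frac{p-2}{2(p-3)}},\qquad \log\frac R{\sqrt\mu}=\vartheta\log n+O(\log\log n).
\end{equation}
For $\frac12nm_0\le M\le2nm_0$ it follows that
\[
\Theta(\ell,M):=\ell+\log\Big(\frac1\mu+\eps M\log\frac R{\sqrt\mu}\Big)=\ell_*+\log\frac M{nm_0}+o(1)\in[\ell_*-1,\ell_*+1].
\]
We apply Proposition \ref{main} with this $\Theta$. The relation $\ell=\Theta(\ell,|v|_2^2)$ is the second equation in \eqref{match}. Thus \eqref{scale} defines a sign-changing solution $u$ of \eqref{eq}. By Lemmas \ref{rigid} and \ref{count} we obtain, after rotations, at least $e^{cn}$ pairwise noncongruent solutions of exact symmetry type $(G,\tau)$.

By \eqref{en} and \eqref{mu}, their energies satisfy
\[
I(u)=I(u)-\frac14I'(u)u=\mu^{\frac2{p-2}}\Big[\frac14|\nabla v|_2^2+\frac{|v|_2^2}{4\mu}+\Big(\frac14-\frac1p\Big)|v|_p^p\Big]\asymp n^{\frac{p-2}{p-3}}(\log n)^{\frac1{p-3}} .
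\]
Given a large $E$, we take the largest compatible $n$ for which the upper bound in this estimate does not exceed $E$. Then $cE\le I(u)\le E$ and $n\asymp E^{\frac{p-3}{p-2}}(\log E)^{-\frac1{p-2}}$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Fix $\delta$ such that Proposition \ref{main} and Lemmas \ref{rigid} and \ref{count} apply. Limits now refer to $\gamma\to0$. Choose a compatible $n\asymp\gamma^{-1}|\log\gamma|^{-2}$ and a pattern from Lemma \ref{count}, and define $\ell_*\ge1$ by $\eps(\ell_*)=\gamma$. Then $\ell_*^{1/2}e^{-\ell_*}\asymp|\log\gamma|^{-2}$, so that \eqref{small} and \eqref{epsl} hold.

For $(\ell,M)$ in the domain of $\Theta$ we have $\eps M\log R=O(1/|\log\gamma|)$. The left hand side of the second equation in \eqref{match} is strictly decreasing in $\mu$. Hence this equation has a unique solution $\mu(\ell,M)$, which is continuous and equals $1+o(1)$. We apply Proposition \ref{main} with
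\[
\Theta(\ell,M)=\ell+\log\Big(\gamma^{-1}\eps(\ell)\,\mu(\ell,M)^{\frac{2(p-3)}{p-2}}\Big)=\ell_*+o(1).
\]
The relation $\ell=\Theta(\ell,|v|_2^2)$ is now the first equation in \eqref{match}, so \eqref{scale} defines a solution of \eqref{eq}. Lemmas \ref{rigid} and \ref{count} give the assertion.
\end{proof}

\section{The critical exponent}

In this section we prove Theorem \ref{th2}. Constants may depend on $p$ and $\gamma$.

\begin{proof}[Proof of Theorem \ref{th2}(ii)]
For the solutions constructed in the proof of Theorem \ref{th1}, we have $\eps n\asymp1/\log n$. By \eqref{scale}, \eqref{match} and \eqref{mu},
\[
|u|_2^2\asymp\mu\eps n\asymp\frac\mu{\log n}\to\infty,\qquad \frac{|\nabla u|_2^2}{|u|_2^4}\asymp\frac1{\eps n}\asymp\log E .
\]
By \eqref{growth}, the fraction of the mass of $u$ in a disc of radius $L$ is at most $CL\sqrt\mu/n=Ln^{-\vartheta+o(1)}$, which tends to zero.
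\end{proof}

For part (i), let $2<p\le10/3$ and let $u$ be a solution with $M:=|u|_2^2\ge1$. Put $\phi=\log|\cdot|*u^2$. We recall from \cite[Proposition 2.3]{CW} and \cite[Remark 1.1 and the proof of Lemma 2.4]{DW} that $u,\phi\in C^2(\R^2)$, that $u$ and $\nabla u$ decay exponentially, and that $\phi$ grows logarithmically.

The attraction between the two sides of the line $\{x_1=t\}$ is measured by
\[
\cT(t)=\int_{x_1>t}u^2\partial_1\phi\,dx=\iint_{y_1<t<x_1}\frac{x_1-y_1}{|x-y|^2}\,u^2(x)u^2(y)\,dxdy\ge0 .
\]
Multiplying \eqref{eq} by $2\partial_1u$ and integrating over $\{x_1>t\}$, we find
\begin{equation}\label{tension}
\gamma\cT(t)=\int_\R\Big((\partial_1u)^2-(\partial_2u)^2-(1+\gamma\phi)u^2+\frac2p|u|^p\Big)(t,x_2)\,dx_2 .
\end{equation}
The following lemma expresses that strips which contain little mass cannot transmit a large force. The exponent
\[
\theta=\frac{p-2}{2(4-p)}
\]
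satisfies $0<\theta\le1$, and this is where the assumption $p\le10/3$ enters.

\begin{lemma}\label{thin}
For every $0<\eta\le1/20$ there is a set $\mathcal E\subset\R$ with $|\mathcal E|\le C/\eta$ and $\int_{\R\setminus\mathcal E}\cT\,dt\le C\eta^\theta M^2$.
\end{lemma}

\begin{proof}
Let $m(t)=\int_\R u^2(t,x_2)\,dx_2$, $N=\eta M$ and $r=N^{-1/2}$. Divide $\R$ into intervals $J$ of length $r$, and let $kJ$ denote the concentric interval of length $kr$. We call $J$ good if it contains a point $t_0$ such that
\[
\int_{t_0-t}^{t_0+t}m\le2Nt\qquad\text{for all }t>0 .
\]
Let $\mathcal E$ be the union of the other intervals. By the Hardy-Littlewood maximal inequality, $|\mathcal E|\le CM/N=C/\eta$.

Let $J$ be good. Then $m_J:=\int_{5J}m\le6\sqrt N$. Put $r_0=\min\{r,1\}$. We claim that
\[
\int_{\R^2}\log\max\{|x-y|,r_0\}\,u^2(y)\,dy\ge0\qquad\text{if }x_1\in3J .
\]
This is clear if $r_0=1$. If $r<1$, we use that $\int_{B_t(x)}u^2\le6Nt$ for $t\ge r$, and we bound the integral from below by
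\[
M-\int_r^e\frac1t\int_{B_t(x)}u^2\,dy\,dt\ge M-6eN\ge0 .
\]
It follows that $\phi\ge-\phi_0$ on $3J\times\R$, where
\[
\phi_0=\log^+\frac{r_0}{|\cdot|}*\big(u^21_{5J\times\R}\big),\qquad|\phi_0|_2\le Cm_J .
\]

Let $\chi=\chi(x_1)$ be a cutoff function with $1_J\le\chi\le1_{3J}$ and $|\chi'|\le2/r$, and put $Y=|\nabla(\chi u)|_2$. By the H\"older and Gagliardo-Nirenberg inequalities,
\begin{gather*}
Y_1:=\gamma\int\phi_0\chi^2u^2\le Cm_J|\chi u|_4^2\le Cm_J^{3/2}Y,\\
Y_2:=\int\chi^2|u|^p\le\int_{3J\times\R}|\chi u|^{p/2}|u|^{p/2}\le m_J^{p/4}\,|\chi u|_{2p/(4-p)}^{p/2}\le Cm_JY^{p-2}.
\end{gather*}
Testing \eqref{eq} with $\chi^2u$ gives $Y^2\le4Nm_J+Y_1+Y_2$. By Young's inequality we infer that
\[
Y^2+Y_1+Y_2\le C\big(Nm_J+m_J^3+m_J^{\frac2{4-p}}\big)\le Cm_J(N+N^\theta)\le C\eta^\theta Mm_J .
\]
In the last step we used $\theta\le1$ and $M\ge1$. By \eqref{tension}, $\gamma\int_J\cT\le Y^2+Y_1+Y_2$. Since $\sum_Jm_J\le5M$, the lemma follows by summation over the good intervals.
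\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(i)]
Let $L\ge1$, and define $\cT_L$ like $\cT$, with the additional restriction $|x-y|\ge L$ in the double integral. Then $0\le\cT_L\le\min\{\cT,M^2/L\}$. Lemma \ref{thin} with $\eta=L^{-1/2}/20$ gives
\[
\frac12\iint_{|x-y|\ge L}\frac{(x_1-y_1)^2}{|x-y|^2}u^2(x)u^2(y)\,dxdy=\int_\R\cT_L\,dt\le CM^2\Big(\eta^\theta+\frac1{\eta L}\Big)\le CM^2L^{-\theta/2}.
\]
Adding the same inequality for the second coordinate, we obtain the first assertion. It implies
\[
\int\phi u^2\,dx\le\int_1^\infty\frac1L\iint_{|x-y|\ge L}u^2(x)u^2(y)\,dxdy\,dL\le CM^2 .
\]
Integrating \eqref{tension} in $t$ and adding the identity for the second coordinate, we recover the Pohozaev identity of \cite[Lemma 2.4]{DW},
\[
\frac2p|u|_p^p=M+\gamma\int\phi u^2\,dx+\frac\gamma4M^2 .
\]
Hence $|u|_p^p\le CM^2$. Combining the last identity with $I'(u)u=0$, we conclude that
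\[
|\nabla u|_2^2=\frac\gamma4M^2+\frac{p-2}p|u|_p^p\le CM^2 .\qedhere
\]
\end{proof}

\end{document}
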